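\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gam}{\Gamma_{\infty}(f)}
\newcommand{\Cone}{{\rm Cone}_{\infty}(f)}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title[Concentration for monodromies at infinity]
{An elementary proof of the concentration theorem for
monodromies at infinity of non-tame polynomials}
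\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeuchi and Tib\u ar showed that for a polynomial which is
non-degenerate at infinity, with Newton polyhedron of full
dimension, the non-atypical eigenvalues of the monodromy at
infinity occur only in the middle cohomology of the generic fiber.
We give a short topological proof, based on two explicit families
of loops and the Mayer-Vietoris sequence. It needs no resolution,
nearby cycles, zeta functions or induction on the dimension.
Their results on the monodromy filtration and the Jordan blocks
are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A non-constant polynomial $f\colon\CC^n\longrightarrow\CC$ is a
locally trivial fibration over the complement of a finite set.
Fix $R\gg0$ and set $F=f^{-1}(R)$. Transporting $F$ once around the
circle of radius $R$ gives a homeomorphism of $F$, whose action
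$\Phi$ on cohomology is the \emph{monodromy at infinity} of $f$.
Coefficients are in $\CC$ unless indicated, and a subscript
$\lambda$ stands for the generalized $\lambda$-eigenspace of $\Phi$.
For tame polynomials, Broughton \cite{Broughton} showed that the
reduced cohomology of $F$ lives in degree $n-1$. For convenient
non-degenerate ones, the eigenvalues of $\Phi$ were then computed by
Libgober-Sperber \cite{L-S} and its Jordan blocks by
Matsui-Takeuchi \cite{M-T}. Without tameness $F$ may have
cohomology in several degrees, and alternating sums no longer
determine $\Phi$.

Takeuchi-Tib\u ar \cite{T-T} discovered that this difficulty
concerns only an explicit set of eigenvalues. Write
$f=\sum_v a_vx^v$ and
\begin{equation}
E=\{0\}\cup\{v\in\ZZ^n_+\mid a_v\neq0\}.
\end{equation}
The convex hull $\Gam$ of $E$ is the Newton polyhedron at infinity
of $f$. It determines a finite set $A_f\ni1$ of \emph{atypical
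eigenvalues} (Definition \ref{AEV}). The purpose of this paper is
to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorems 1.2 and 4.5]{T-T}}]\label{CONC}
Let $f$ be non-degenerate at infinity with $\dim\Gam=n$, and let
$\lambda\in\CC\setminus A_f$.
\begin{enumerate}
\item The natural map $H^j_c(F)_\lambda\longrightarrow
H^j(F)_\lambda$ is bijective for every $j$.
\item $H^j(F)_\lambda=0$ for $j\neq n-1$.
\item On $H^{n-1}(F)_\lambda$ the relative monodromy filtration is
the absolute one, centered at $n-1$.
\end{enumerate}
\end{theorem}

The proof in \cite{T-T} starts from a smooth toric compactification
of $\CC^n$, removes the indeterminacy of $f$ by towers of blow-ups,
and studies nearby cycles on the horizontal divisors. It requires a
companion theorem for Laurent polynomials, proved by induction on
$n$ with the zeta function formula of \cite{L-S}. Later
Saito-Takeuchi \cite{S-T} proved a version for sch\"on families,
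using decompositions of nearby cycle perverse sheaves and
Stapledon's computation \cite{Stapledon} of limit Hodge numbers.
A local analogue is due to T. Saito \cite{Saito}.

Here we work directly in $\CC^n$. In a region where $|f|$ is big,
the monomials on some face $\gamma\not\ni0$ of $\Gam$ dominate the
others. If they cancel each other, one step of Newton's method moves
$x$ along a small loop on which $f$ winds once around $0$. If they
do not, a weighted rotation of the coordinates makes $f$ wind
$d_\gamma$ times, where $d_\gamma$ is the lattice distance of
$\gamma$ from the origin. A family of loops of winding number $d$
excludes every $\lambda$ with $\lambda^d\neq1$. For
$\lambda\notin A_f$ only regions where $\|x\|$ is bounded in terms
of $|f(x)|$ are left, and these do not see the difference between
$H^*_c(F)$ and $H^*(F)$. Besides the fibration theorem and standard
algebraic topology, (1) and (2) use only the curve selection lemma
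and the Andreotti-Frankel theorem. For (3) we add Deligne's bounds
on weights.

Several ingredients are borrowed. Deducing (2) and (3) from (1) is
the strategy of \cite{T-T}, which follows Sabbah \cite{Sabbah}.
Killing twisted cohomology by a circle with non-trivial monodromy
is classical (see Esnault-Viehweg \cite{E-V}), and has been combined
with Mayer-Vietoris arguments in the theory of arrangements
\cite{D-J-L}, \cite{D-S-Y}. The weighted rotation is Milnor's
\cite{Milnor}, and faces are detected by arcs as in
N\'emethi-Zaharia \cite{N-Z}. What is new is that explicit loops,
which need only be approximate symmetries, can replace the resolution
and the induction.

Theorem \ref{CONC} is the step which gives access to the Jordan
blocks. Set $\Cone=\RR_+\Gam$, and call a face of $\Gam$ not
containing $0$ \emph{interior} if its relative interior lies in the
interior of $\Cone$. For an interior edge $\gamma$ let
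$n_\gamma(k)$ be the number of lattice points in the relative
interior of the triangle spanned by $0$ and $\gamma$ which have
lattice height $k$ over $\gamma$.

\begin{theorem}[{\cite[Theorem 1.3]{T-T}}]\label{JORD}
Under the hypotheses of Theorem \ref{CONC}, the Jordan blocks of
$\Phi$ on $H^{n-1}(F)_\lambda$ have size at most $n$.
\begin{enumerate}
\item There are as many blocks of size $n$ as interior vertices
$\gamma$ with $\lambda^{d_\gamma}=1$.
\item There are $\sum_\gamma\bigl(n_\gamma(k_\gamma)
+n_\gamma(d_\gamma-k_\gamma)\bigr)$ blocks of size $n-1$. Here
$\gamma$ runs over the interior edges with $\lambda^{d_\gamma}=1$,
and $0<k_\gamma<d_\gamma$ is given by
$\lambda=\exp(2\pi\sqrt{-1}\,k_\gamma/d_\gamma)$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{CONC} is completed in Section \ref{sec:4}.
In Section \ref{sec:5} we deduce Theorem \ref{JORD} and the formula
for blocks of all sizes, along known lines. No result of \cite{T-T}
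is used. Monodromies around finite bifurcation points, which are
also studied there, are not considered in this paper.

\section{Preliminaries}\label{sec:2}

We assume throughout that $\dim\Gam=n$. Set $T=(\CC^*)^n$ and
$\|x\|=\max_i|x_i|$, and let $e_1,\ldots,e_n$ be the standard basis
of $\RR^n$. For a face $\gamma$ of $\Gam$ set
$f_\gamma=\sum_{v\in\gamma}a_vx^v$. The face is \emph{at infinity}
if $0\notin\gamma$.

\begin{definition}[\cite{Kushnirenko}]
The polynomial $f$ is \emph{non-degenerate at infinity} if, for each
face at infinity $\gamma$, the function $f_\gamma$ and its
differential have no common zero in $T$.
\end{definition}

Let $\gamma$ be a face at infinity and $\Lambda_\gamma$ the
intersection of its linear span with $\ZZ^n$. Exactly one surjective
linear form $\Lambda_\gamma\longrightarrow\ZZ$ is constant and
positive on $\gamma$. Its value there is the \emph{lattice distance}
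$d_\gamma$. Since $\Lambda_\gamma$ is a direct summand of $\ZZ^n$,
the form extends to $\ZZ^n$, which gives $u_\gamma\in\ZZ^n$ with
\begin{equation}\label{eq:u}
\langle u_\gamma,v\rangle=d_\gamma\qquad(v\in\gamma).
\end{equation}
The \emph{lattice height} of $v\in\Lambda_\gamma$ over $\gamma$ is
$\height(v,\gamma)=d_\gamma-\langle u_\gamma,v\rangle$.

\begin{definition}[\cite{T-T}]\label{AEV}
A facet of $\Gam$ is \emph{atypical} if it contains $0$ and its
inner conormal vector is not in $\RR^n_+$. A face at infinity is
\emph{admissible} if it lies in no atypical facet. The set $A_f$
consists of $1$ and the $d_\gamma$-th roots of unity for all
non-admissible faces at infinity $\gamma$.
\end{definition}

In \cite{T-T} the faces through $0$ of atypical facets are also
called atypical. This leads to the same admissible faces.

\begin{example}
For $f=x_1^3+x_1^2x_2^2$ the only non-admissible face at infinity is
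the vertex $(2,2)$, so $A_f=\{\pm1\}$. The curve $F$ has three ends.
On two of them $x_1x_2$ tends to $\pm\sqrt R$, and the monodromy
exchanges these two. Hence Theorem \ref{CONC} (1) fails for
$\lambda=-1$.
\end{example}

\begin{lemma}\label{ADM}
A face at infinity $\gamma$ is admissible if and only if $\Cone$ and
$\RR^n_+$ coincide near the point $b_\gamma=\sum_{v\in E\cap\gamma}v$.
\end{lemma}

\begin{proof}
Near $b_\gamma$ the cone $\Cone\subset\RR^n_+$ is defined by
$\langle u,\cdot\rangle\geq0$, where $u$ runs over the inner conormal
vectors of the facets containing $0$ and $\gamma$. If $\gamma$ is
admissible, these inequalities hold on all of $\RR^n_+$. Conversely,
if they hold at $b_\gamma+\e e_i$ for all $i$ and some $\e>0$, then
each such $u$ is in $\RR^n_+$, because $\langle u,b_\gamma\rangle=0$.
\end{proof}

To record which monomials dominate, we use the map
\begin{equation}
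\phi\colon\CC^n\longrightarrow\PP^{|E|-1},\qquad
\phi(x)=[x^v]_{v\in E}.
\end{equation}
It is defined everywhere because $0\in E$. Let $X$ be the closure of
its image. We treat $X$ simply as a compact Hausdorff space, whose
points have the following well-known form.

\begin{lemma}\label{ORB}
For every $p\in X$ there are a face $\gamma$ of $\Gam$, possibly
$\Gam$ itself, and $y\in T$ such that $p=[p_v]$ with $p_v=y^v$ for
$v\in\gamma$ and $p_v=0$ for $v\notin\gamma$.
\end{lemma}

\begin{proof}
The point $p$ lifts to the closure of the graph of $\phi|_T$ in
$(\PP^1)^n\times\PP^{|E|-1}$. By the curve selection lemma
\cite[\S3]{Milnor}, this lift is the end point of a real analytic arc
in the graph. Thus $p=\lim_{t\to+0}\phi(x(t))$ with
$x_i(t)=y_it^{u_i}(1+o(1))$ for some $y\in T$ and $u\in\ZZ^n$. Take
for $\gamma$ the face on which $\langle u,\cdot\rangle$ is minimal.
\end{proof}

\section{Cohomology at infinity}\label{sec:3}

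For a manifold $Y$ set $H^j_\infty(Y)=\varinjlim_C H^j(Y\setminus C)$,
where $C$ runs over the compact subsets, and similarly with local
coefficients. There is a $\Phi$-equivariant exact sequence of
finite-dimensional spaces
\begin{equation}\label{eq:les}
\cdots\longrightarrow H^{j-1}_\infty(F)\longrightarrow H^j_c(F)
\longrightarrow H^j(F)\longrightarrow H^j_\infty(F)
\longrightarrow\cdots,
\end{equation}
so our aim is to show that $H^*_\infty(F)_\lambda=0$. As $\Phi$ is
invertible, we may assume that $\lambda\neq0$.

Let $L$ be a local system of rank one on $\CC^*$ with monodromy
$\lambda^{\pm1}$, and $\CL$ its pull-back by $f$ to $\{f\neq0\}$.
The manifold $Y=\{|f|=R\}$ fibers over a circle with fiber $F$.
Covering the circle by two arcs and passing to the limit over $C$ in
the Mayer-Vietoris sequence, we obtain the Wang sequence
\begin{equation}\label{eq:wang}
H^j_\infty(Y;\CL)\longrightarrow H^j_\infty(F)
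\xrightarrow{\ \Phi-\lambda\ }H^j_\infty(F).
\end{equation}
The sign in the monodromy of $L$ is chosen so that $\lambda$, rather
than $\lambda^{-1}$, appears here. It plays no further role.

\begin{definition}
An open set $\Omega\subset\{f\neq0\}$ is \emph{large} if there is
$r>0$ such that $\{r\leq|f|\leq s\}\setminus\Omega$ is compact for
every $s\geq r$. For a compact set $K\subset X$ we put
\begin{equation}
\CH^j(K)=\varinjlim_{\Omega,\,U}H^j(\Omega\cap\phi^{-1}(U);\CL),
\end{equation}
where $\Omega$ shrinks through the large sets and $U$ through the
open neighborhoods of $K$ in $X$.
\end{definition}

The intersection of two large sets is large, so the limit is filtered.

\begin{lemma}\label{GLUE}
If $\CH^*(\{p\})=0$ for all $p\in X$, then $H^*_\infty(F)_\lambda=0$.
\end{lemma}

\begin{proof}
We first show that $\CH^j(K)=0$ for all compact $K$. This is clear
for $j<0$; suppose that it holds for $j-1$. If $U$ and $U'$ run over
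the neighborhoods of $K$ and $K'$, then $U\cup U'$ and $U\cap U'$ are
cofinal among those of $K\cup K'$ and $K\cap K'$. So we have a
Mayer-Vietoris sequence
\[
0=\CH^{j-1}(K\cap K')\longrightarrow\CH^j(K\cup K')
\longrightarrow\CH^j(K)\oplus\CH^j(K').
\]
By hypothesis a class in $\CH^j(K)$ vanishes on a compact
neighborhood in $K$ of each point. Finitely many of these cover $K$,
so the class is zero. In particular $\CH^*(X)=0$.

By the fibration theorem we may identify $\{|f|\geq R\}$ with
$Y\times[R,\infty)$, the second coordinate being $|f|$. Let
$C\subset Y$ be compact and $\alpha\in H^j(Y\setminus C;\CL)$.
The pull-back of $\alpha$ to the large set
$(Y\setminus C)\times(R,\infty)$ vanishes on a smaller large set,
because $\CH^j(X)=0$. For $s\gg0$ the latter meets $Y\times\{s\}$ in
$(Y\setminus C')\times\{s\}$ with $C'$ compact, so $\alpha$ vanishes
on $Y\setminus C'$. Thus $H^*_\infty(Y;\CL)=0$, and $\Phi-\lambda$ is
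injective on $H^*_\infty(F)$ by \eqref{eq:wang}.
\end{proof}

The groups $\CH^*(\{p\})$ will be killed by loops. Let
$S^1\subset\CC$ be the unit circle.

\begin{lemma}\label{LOOP}
Let $p\in X$ and let $d$ be an integer with $\lambda^d\neq1$.
Let $h(\zeta,x)\in\CC^n$ be defined and continuous for $\zeta\in S^1$,
$f(x)\neq0$ and $\phi(x)$ near $p$, with $h(1,x)=x$ and
$\|h(\zeta,x)\|\geq\|x\|/2$. Suppose that
\begin{equation}\label{eq:loop}
\phi(h(\zeta,x))\longrightarrow p,\qquad
\frac{f(h(\zeta,x))}{f(x)}\longrightarrow\zeta^d
\end{equation}
uniformly in $\zeta$ as $\phi(x)\to p$. Then $\CH^*(\{p\})=0$.
\end{lemma}

\begin{proof}
Let $V=\Omega\cap\phi^{-1}(U)$ with $\Omega$ large and $U\ni p$ open.
Choose $r>0$ and numbers $\rho(s)$ such that $\Omega$ contains
$\{r\leq|f|\leq s,\ \|x\|>\rho(s)\}$ for all $s\geq r$. Then
\[
\Omega'=\bigcup_{s\geq r}\{2r<|f|<s/2,\ \|x\|>2\rho(s)\}
\]
is a large subset of $\Omega$. Take an open neighborhood
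$U'\subset U$ of $p$ so small that on $V'=\Omega'\cap\phi^{-1}(U')$
the map $h$ is defined, $\phi(h(\zeta,x))\in U$ and
\[
|f(h(\zeta,x))-\zeta^df(x)|\leq|f(x)|/2.
\]
Then $h$ maps $S^1\times V'$ to $V$, and $f\circ h$ is homotopic to
$\zeta^df(x)$ as a map to $\CC^*$. So $h^*\CL$ is the external
product of $L^{\otimes d}|_{S^1}$ and $\CL|_{V'}$. The first factor
has no cohomology since $\lambda^d\neq1$, and hence
$H^*(S^1\times V';h^*\CL)=0$. As $h(1,x)=x$, the restriction
$H^*(V;\CL)\longrightarrow H^*(V';\CL)$ factors through this group.
It is therefore zero.
\end{proof}

\section{Main results}\label{sec:4}

From now on $f$ is non-degenerate at infinity and $\lambda\notin A_f$.

\begin{proposition}\label{KEY}
We have $\CH^*(\{p\})=0$ for every $p\in X$.
\end{proposition}

\begin{proof}
Take $\gamma$ and $y$ as in Lemma \ref{ORB} and fix
$w\in E\cap\gamma$. The condition $\phi(x)\to p$ means that, for
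$v\in E$, the ratio $x^v/x^w$ tends to $y^v/y^w$ if $v\in\gamma$ and
to $0$ otherwise. With $\theta_i=x_i\,\partial/\partial x_i$, it
implies
\begin{equation}\label{eq:lim}
\frac{f(x)}{x^w}\longrightarrow\frac{f_\gamma(y)}{y^w},\qquad
\frac{\theta_if(x)}{x^w}\longrightarrow
\frac{\theta_if_\gamma(y)}{y^w}.
\end{equation}
If $0\in\gamma$ we may take $w=0$. Then $f$ is bounded on
$\phi^{-1}(U)$ for some neighborhood $U$ of $p$, so $\phi^{-1}(U)$
misses a large set $\{|f|>r\}$ and we are done. Assume now that
$\gamma$ is at infinity.

\medskip\noindent
\emph{Case 1: $f_\gamma(y)=0$.}
By non-degeneracy $\theta_if_\gamma(y)\neq0$ for some $i$. By
\eqref{eq:lim} we have $x^w=O(\theta_if(x))$ and
$\e:=f(x)/\theta_if(x)\to0$. Let $h(\zeta,x)$ be obtained from $x$ by
multiplying its $i$-th coordinate by $1+(\zeta-1)\e$. This multiplies
each monomial $x^v$ by $1+v_i(\zeta-1)\e+O(\e^2)$. Hence
$\phi(h(\zeta,x))\to p$ and
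\begin{align*}
f(h(\zeta,x))&=f(x)+(\zeta-1)\,\e\,\theta_if(x)+O(\e^2x^w)\\
&=\bigl(\zeta+O(\e)\bigr)f(x).
\end{align*}
Also $\|h(\zeta,x)\|\geq\|x\|/2$ once $|\e|\leq1/4$. Since
$\lambda\neq1$, Lemma \ref{LOOP} applies with $d=1$.

\medskip\noindent
\emph{Case 2: $f_\gamma(y)\neq0$ and $\gamma$ is not admissible.}
Write $u_\gamma=(u_1,\ldots,u_n)$ and set
\[
h(\zeta,x)=(\zeta^{u_1}x_1,\ldots,\zeta^{u_n}x_n).
\]
This preserves $\|x\|$ and the modulus of every ratio $x^v/x^w$. By
\eqref{eq:u} it preserves the ratio itself for $v\in\gamma$. Hence
$\phi(h(\zeta,x))\to p$. Since $x^w$ is multiplied by
$\zeta^{d_\gamma}$, applying \eqref{eq:lim} to $x$ and to
$h(\zeta,x)$ gives $f(h(\zeta,x))/f(x)\to\zeta^{d_\gamma}$. As
$\lambda\notin A_f$, Lemma \ref{LOOP} applies with $d=d_\gamma$.

\medskip\noindent
\emph{Case 3: $f_\gamma(y)\neq0$ and $\gamma$ is admissible.}
For $v\in E\cap\gamma$ we have $x^0/x^v\to0$. By this and
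\eqref{eq:lim}, there are a neighborhood $U$ of $p$ and $c>0$ such
that on $\phi^{-1}(U)$
\[
|x^{b_\gamma}|\geq1,\qquad |x^v|\leq c\,|f(x)|\quad(v\in E).
\]
By Lemma \ref{ADM}, for an integer $k\gg0$ and each $i$ we can write
$kb_\gamma+e_i=\sum_{v\in E}c_{iv}v$ with $c_{iv}\geq0$. Setting
$N_i=\sum_vc_{iv}$ we obtain on $\phi^{-1}(U)$
\[
|x_i|\leq|x^{kb_\gamma+e_i}|=\prod_{v\colon c_{iv}>0}|x^v|^{c_{iv}}
\leq(c\,|f(x)|)^{N_i}.
\]
So $\phi^{-1}(U)$ misses the large set
$\{f\neq0,\ \|x\|>\max_i(c|f|)^{N_i}\}$, and again $\CH^*(\{p\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CONC}]
Proposition \ref{KEY} and Lemma \ref{GLUE} give
$H^*_\infty(F)_\lambda=0$, so (1) follows from \eqref{eq:les}.

The fiber $F$ is smooth and affine of dimension $n-1$. Hence
$H^j(F)=0$ for $j>n-1$ by Andreotti-Frankel \cite{A-F}, and
$H^j_c(F)=0$ for $j<n-1$ by Poincar\'e duality. Together with (1)
this proves (2).

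Let $W$ be Deligne's weight filtration, which is stable under $\Phi$,
and $N$ the logarithm of the unipotent part of $\Phi$. The relative
monodromy filtration is by definition the unique filtration $M$ with
$NM_k\subset M_{k-2}$ which induces on each $\Gr^W_m$ the monodromy
filtration of $N$ centered at $m$ (see \cite{S-Z}). By uniqueness it
is compatible with the decomposition into generalized eigenspaces.
Now $H^{n-1}_c(F)$ has weights $\leq n-1$, $H^{n-1}(F)$ has weights
$\geq n-1$, and the natural map between them respects $W$
\cite{Deligne}. By (1), the filtration $W$ on either $\lambda$-part
thus jumps only at $n-1$. This proves (3), and the same statement
for $H^{n-1}_c(F)_\lambda$.
\end{proof}

\begin{remark}
The proof also covers Laurent polynomials on $T$, for which every
facet through $0$ is declared atypical
\cite[Definition 4.1 and Proposition 4.3]{T-T}. One uses
$\|x\|=\max_i|x_i|^{\pm1}$. In Case 3 the point $b_\gamma$ is then
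interior to $\Cone$, and the vectors $kb_\gamma\pm e_i$ bound both
$|x_i|$ and $|x_i|^{-1}$.
\end{remark}

\section{Jordan blocks of monodromies at infinity}\label{sec:5}

With Theorem \ref{CONC} established, the Jordan blocks can be read
off from a known alternating sum. The method is that of \cite{M-T}
and \cite{T-T}, and we decompose $\CC^n$ into tori as in Raibaut
\cite{Raibaut}. For a regular function $g$ on a variety set
\begin{equation}
P_\lambda(g)=\sum_{j,k}(-1)^j\dim\Gr^M_kH^j_c(g^{-1}(R))_\lambda\;q^k
\qquad(R\gg0).
\end{equation}
If $g$ is a Laurent polynomial and $\gamma$ is a face at infinity of
$\Gamma_\infty(g)$, let $Z_\gamma$ be the hypersurface
$\{g_\gamma=1\}$ of the torus $T_\gamma=\Spec\CC[\Lambda_\gamma]$.
It is stable under the translation of order $d_\gamma$ which
multiplies $x^v$ by $\exp(2\pi\sqrt{-1}\,\height(v,\gamma)/d_\gamma)$.
Taking eigenspaces for this translation, set
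\begin{equation}
P_\lambda(Z_\gamma)=\sum_{j,k}(-1)^j
\dim\Gr^W_kH^j_c(Z_\gamma)_\lambda\;q^k.
\end{equation}
This is zero unless $\lambda^{d_\gamma}=1$. By complex conjugation
both polynomials are unchanged when $\lambda$ is replaced by
$\lambda^{-1}$, so orientation conventions do not matter. We use the
following published facts.

\begin{itemize}
\item[(A)] $P_\lambda(g)$ is additive over decompositions of the
source of $g$ into locally closed subvarieties, and is multiplied by
$q^2-1$ if the source is multiplied by $\CC^*$
\cite[Section 2.3]{Stapledon}. If $g$ is a Laurent polynomial on
$(\CC^*)^r$, non-degenerate at infinity with
$\dim\Gamma_\infty(g)=r$, then
\[
P_\lambda(g)=\sum_\gamma(1-q^2)^{r-1-\dim\gamma}P_\lambda(Z_\gamma),
\]
summed over the interior faces at infinity. This is the weight
realization of \cite[Theorem 3.2]{Stapledon}, in the form
\cite[Theorem 1.1]{S-T}, for the family $1-tg(x)=0$; see also
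\cite{Raibaut}.
\item[(B)] For such $g$ the Gysin map $H^j_c(Z_\gamma)\longrightarrow
H^{j+2}_c(T_\gamma)$ is bijective for $j>\dim\gamma$
\cite[Section 3]{D-K}. If $\gamma$ is an edge and $\omega$ is a
non-zero invariant $2$-form on $T_\gamma$, the residues of
$x^v\omega/(g_\gamma-1)$, for $v\in\Lambda_\gamma$ inside the open
triangle spanned by $0$ and $\gamma$, form a basis of the
holomorphic $1$-forms on the smooth completion $\overline{Z}_\gamma$
of $Z_\gamma$ \cite{Khovanskii}.
\end{itemize}

Let $s_\gamma$ be the number of non-zero coordinates of $b_\gamma$,
and set $m_\gamma=s_\gamma-1-\dim\gamma$.

\begin{theorem}[{\cite[Theorem 4.9]{T-T}}]\label{ALL}
Under the hypotheses of Theorem \ref{CONC}, for $k\geq1$ the number
of Jordan blocks of size $\geq k$ of $\Phi$ on $H^{n-1}(F)_\lambda$
is the sum of the coefficients of $q^{n-2+k}$ and $q^{n-1+k}$ in
\begin{equation}\label{eq:all}
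(-1)^{n-1}\sum_{\gamma\ \mathrm{admissible}}
(1-q^2)^{m_\gamma}P_\lambda(Z_\gamma).
\end{equation}
\end{theorem}

\begin{proof}
For $S\subset\{1,\ldots,n\}$ let $f_S$ be the restriction of $f$ to
the torus $\{x\mid x_i\neq0\iff i\in S\}$. Let $C_S=\Cone\cap\RR^S$
and $r_S=\dim C_S$, where $\RR^S$ is spanned by the $e_i$ with
$i\in S$. After a monomial change of coordinates $f_S$ is a Laurent
polynomial in $r_S$ variables, non-degenerate at infinity. So (A)
gives
\[
P_\lambda(f)=\sum_S(q^2-1)^{|S|-r_S}\sum_\gamma
(1-q^2)^{r_S-1-\dim\gamma}P_\lambda(Z_\gamma),
\]
where $\gamma$ runs over the faces at infinity with $b_\gamma$ in the
relative interior of $C_S$. Since $\lambda\notin A_f$, only
admissible faces contribute. By Lemma \ref{ADM} each of them occurs
for exactly one $S$, the support of $b_\gamma$, and then
$r_S=|S|=s_\gamma$. Hence \eqref{eq:all} equals
$(-1)^{n-1}P_\lambda(f)$.

By Theorem \ref{CONC}, the coefficient of $q^l$ in this polynomial is
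the dimension of the $l$-th graded piece of the monodromy filtration
of $H^{n-1}(F)_\lambda$ centered at $n-1$. A block of size $m$
contributes one dimension for each $l=n-m,\,n-m+2,\ldots,n+m-2$. This
list contains exactly one of $n-2+k$ and $n-1+k$ if $m\geq k$, and
neither otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JORD}]
Translations act trivially on $H^*_c(T_\gamma)$ and $\lambda\neq1$.
By (B) we have $H^j_c(Z_\gamma)_\lambda=0$ for $j>\dim\gamma$, so
$\deg P_\lambda(Z_\gamma)\leq\dim\gamma$. The term of $\gamma$ in
\eqref{eq:all} therefore has degree at most
$2s_\gamma-2-\dim\gamma\leq2n-2$. Hence no block has size $>n$, and
the numbers of blocks of sizes $n$ and $n-1$ are the coefficients of
$q^{2n-2}$ and $q^{2n-3}$. Only admissible vertices and edges with
$s_\gamma=n$ contribute to these, and by Lemma \ref{ADM} they are
exactly the interior ones.

For a vertex, $Z_\gamma$ consists of $d_\gamma$ points permuted
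cyclically. If $\lambda^{d_\gamma}=1$, its term is thus
$(q^2-1)^{n-1}$, which proves (1). For an edge, the coefficient of
$q^{2n-3}$ in its term is
\[
\dim\Gr^W_1H^1_c(Z_\gamma)_\lambda
=\dim H^{1,0}(\overline{Z}_\gamma)_\lambda
+\dim H^{1,0}(\overline{Z}_\gamma)_{\overline{\lambda}}.
\]
By (B) this is $n_\gamma(k_\gamma)+n_\gamma(d_\gamma-k_\gamma)$ when
$\lambda^{d_\gamma}=1$, which proves (2).
\end{proof}

\end{document}
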